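\documentclass[11pt, a4paper, reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sbb}{\mathbb{S}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Cat}{\mathcal{C}}
\newcommand{\vol}{\operatorname{vol}}

\title[Steklov Maximality of the Critical $n$-Catenoid]{Steklov Maximality of the Critical \texorpdfstring{$n$}{n}-Catenoid without Rotational Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

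\begin{document}

\begin{abstract}
We prove that the critical $n$-catenoid is the unique maximizer of the normalized first Steklov eigenvalue on the $n$-dimensional cylinder among all locally conformally flat metrics with umbilic boundary and all boundary weights. This removes the symmetry assumption from a recent theorem of Noutchegueme. The proof uses an explicit family of conformal maps into the unit ball, and for $n=2$ it gives an elementary proof of the theorem of Fraser and Schoen on the annulus. For $n\ge3$ we show that the supremum becomes infinite if either of the two hypotheses on the metric is dropped. We also prove Noutchegueme's conjecture that the normalized eigenvalue is unbounded on every compact connected manifold with boundary of dimension at least three.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $(\Omega,g)$ be a compact connected $n$-dimensional Riemannian manifold with boundary, and let $\rho$ be a \emph{weight}, that is, a smooth positive function on $\partial\Omega$. The Steklov problem
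\[
\begin{cases}
\Delta_g u=0&\text{in }\Omega,\\
\partial_\nu u=\sigma\rho u&\text{on }\partial\Omega
\end{cases}
\]
has eigenvalues $0=\sigma_0<\sigma_1\le\sigma_2\le\cdots$. We use the scale-invariant normalization
\[
\bar\sigma_k(\Omega,g,\rho)=\sigma_k(\Omega,g,\rho)\Big(\int_{\partial\Omega}\rho\,d\Ha_g\Big)\vol(\Omega,g)^{\frac{2-n}{n}},
\]
whose critical metrics were related to free boundary $n$-harmonic maps and minimal immersions by Karpukhin and M\'etras \cite{KM}.

On the annulus, Fraser and Schoen first showed that the critical catenoid maximizes $\bar\sigma_1$ among rotationally symmetric metrics, and among a larger class of ``supercritical'' ones \cite{FS11}. They later proved that it maximizes $\bar\sigma_1$ among all metrics \cite{FS16}. That proof combines an existence and regularity theory for maximizers with a uniqueness theorem for free boundary minimal annuli.

For $n\ge3$, the analogue of the annulus is the cylinder $[-1,1]\times\Sbb^{n-1}$. The analogue of the critical catenoid is the \emph{critical $n$-catenoid} $\Cat_n$, the non-planar free boundary minimal hypersurface of revolution in the closed unit ball $\B^{n+1}$ \cite{FGM,SSTZ}. Noutchegueme \cite[Theorem 1.1]{Nou} recently proved that $\Cat_n$ is the unique maximizer of $\bar\sigma_1$ among $O(n)$-invariant metrics and $O(n)$-invariant weights. The symmetry reduces the problem to ordinary differential equations. For general metrics, $\bar\sigma_1$ is bounded in each conformal class \cite{Hass}, and \cite[Conjecture 3.3]{Nou} predicts that it is unbounded when the conformal class varies.

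In this paper we prove the analogue for $n\ge3$ of the full theorem of Fraser and Schoen, and we show that its hypotheses cannot be removed. Table \ref{tab:classes} compares the classes of metrics involved.

\begin{table}[htpb]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lll}
\hline
\textbf{Metrics and weights on the cylinder} & $\sup\bar\sigma_1$ & \textbf{Reference}\\
\hline
$n=2$, all & $\bar\sigma_1(\Cat_2)$ & \cite{FS16}\\
$n\ge3$, $O(n)$-invariant & $\bar\sigma_1(\Cat_n)$ & \cite{Nou}\\
$n\ge3$, locally conformally flat, umbilic boundary & $\bar\sigma_1(\Cat_n)$ & Theorem \ref{thm:main}\\
$n\ge3$, umbilic boundary & $+\infty$ & Theorem \ref{thm:unbounded}(i)\\
$n\ge3$, locally conformally flat & $+\infty$ & Theorem \ref{thm:unbounded}(ii)\\
\hline
\end{tabular}
\vspace{0.2cm}
\caption{The supremum of $\bar\sigma_1$ in five classes.}
\label{tab:classes}
\end{table}

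\subsection{Formulation of the Problem and Main Results}

From now on $\Omega=[-1,1]\times\Sbb^{n-1}$. For $L>0$, let $\Omega_L=[-L,L]\times\Sbb^{n-1}$ carry the product metric $g_0=dt^2+g_{\Sbb^{n-1}}$. When $n=2$, every metric on $\Omega$ is conformal to some $\Omega_L$. When $n\ge3$, this holds exactly for the locally conformally flat metrics with umbilic boundary (Proposition \ref{prop:uniformization}). These include all $O(n)$-invariant metrics, and all their multiples by positive functions on $\Omega$.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $n\ge3$, and let $g$ be a locally conformally flat metric on $\Omega$ for which $\partial\Omega$ is umbilic. Then, for every weight $\rho$,
\begin{equation}\label{eq:main}
\bar\sigma_1(\Omega,g,\rho)\le\bar\sigma_1(\Cat_n)=n\vol(\Cat_n)^{\frac2n}.
\end{equation}
Equality holds if and only if $\rho$ is constant and $(\Omega,g)$ is isometric to $\Cat_n$ up to scaling.
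\end{theorem}

The proof does not rely on the symmetric case. It also works for $n=2$, where it recovers the theorem of \cite{FS16} for all metrics on the annulus, with no existence or regularity theory for maximizers. Theorem \ref{thm:main} cannot be obtained by symmetrizing within each conformal class: for small $L$, invariant metrics are not maximal in the class of $\Omega_L$ (Remark \ref{rem:breaking}).

Our second result shows that both hypotheses on $g$ are needed.

\begin{theorem}[Unboundedness]\label{thm:unbounded}
Let $n\ge3$.
\begin{itemize}
\item[(i)] Every compact connected $n$-manifold $M$ with nonempty boundary carries metrics $g_j$ with umbilic boundary such that $\bar\sigma_1(M,g_j,1)\to\infty$.
\item[(ii)] The cylinder $\Omega$ carries locally conformally flat metrics $g_j$ such that $\bar\sigma_1(\Omega,g_j,1)\to\infty$.
\end{itemize}
\end{theorem}

Since $\bar\sigma_k\ge\bar\sigma_1$ for $k\ge1$, part (i) proves \cite[Conjecture 3.3]{Nou}. Unboundedness was obtained in \cite[Proposition 3.2]{Nou} along a sequence of domains whose topology is not controlled. It was also known under hypotheses on the boundary, by work of Cianci and Girouard \cite{CG} and of Girouard and Polymerakis \cite{GP}. Those two papers keep the boundary metric fixed, which we do not.

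\subsection{Plan of the Paper}

We bound $\sigma_1$ by using the coordinates of a balanced conformal map as test functions. This method is due to Hersch \cite{Her} and to Li and Yau \cite{LY}, and was brought to the Steklov problem by Fraser and Schoen \cite{FS11}. The difficulty is to find enough conformal maps $\Omega_L\to\B^{n+1}$ of volume at most $\vol(\Cat_n)$, for every $L$. The link between eigenvalue bounds and min-max families of maps was developed by Karpukhin and Stern \cite{KS}. For $n=2$, Ko and Shao \cite{KoS} recently realized the critical catenoid as the min-max limit of a four-parameter family of surfaces. Our family has $n+2$ parameters and is explicit; we do not use the results of these two papers.

Section \ref{sec:prelim} identifies the conformal classes and collects facts about $\Cat_n$. Section \ref{sec:sweepout} constructs a two-parameter family of hypersurfaces of revolution, made of catenoids and cones, with volume at most $\vol(\Cat_n)$. Section \ref{sec:maps} adds $n$ parameters that break the symmetry. The main point is that each M\"obius transformation in our family can be paired with a deformation of the profile curve in such a way that the volume does not increase. In Section \ref{sec:proof}, a single application of Brouwer's theorem prescribes both the center of mass and the conformal modulus, which proves Theorem \ref{thm:main}. Section \ref{sec:unbounded} proves Theorem \ref{thm:unbounded} and can be read independently.

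\section{Geometric Preliminaries}
\label{sec:prelim}

In Sections \ref{sec:prelim}--\ref{sec:proof} we allow any $n\ge2$, and we write
\[
m=n-1,\qquad \omega=\vol(\Sbb^{n-1}).
\]
Hypersurfaces of revolution in $\B^{n+1}\subset\R\times\R^n$ are described by curves in the half-disk
\[
\D=\{z=(b,a)\in\R^2\mid a>0,\ a^2+b^2\le1\}.
\]
A curve $\gamma$ generates the hypersurface $\{(b,a\xi)\mid (b,a)\in\gamma,\ \xi\in\Sbb^{n-1}\}$. Its volume is $\omega W(\gamma)$, where
\[
W(\gamma)=\int_\gamma a^m\,ds
\]
and $s$ is Euclidean arclength.

\subsection{Conformal Models of the Cylinder}

A metric is \emph{locally conformally flat} if every point, including boundary points, has a neighborhood with a conformal immersion into $\Sbb^n$. The next statement is a standard consequence of Kuiper's developing map \cite{Kui}.

\begin{proposition}\label{prop:uniformization}
Let $n\ge3$. A metric $g$ on $\Omega$ is locally conformally flat with umbilic boundary if and only if $(\Omega,g)$ is conformally diffeomorphic to $(\Omega_L,g_0)$ for some $L>0$.
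\end{proposition}

\begin{proof}
Both properties are conformally invariant. They hold for $\Omega_L$, which $(t,\xi)\mapsto e^t\xi$ maps conformally onto a round shell.

Conversely, suppose that $g$ has both properties. By Liouville's theorem, local conformal immersions into $\Sbb^n$ differ by M\"obius transformations. Since $\Omega$ is simply connected, they can be continued to a conformal immersion $D\colon\Omega\to\Sbb^n$. Each boundary component $\Sigma_\pm$ is immersed as an umbilic hypersurface, so $D(\Sigma_\pm)$ lies in a round hypersphere $S_\pm$. The map $\Sigma_\pm\to S_\pm$ is a covering, hence a diffeomorphism because $n-1\ge2$.

The map $D$ sends a collar of $\Sigma_\pm$ to one side of $S_\pm$. Let $B_\pm$ be the closed round ball on the other side, and glue $B_\pm$ to $\Omega$ along $\Sigma_\pm$ using $D$. Then $D$ extends to a local homeomorphism from a closed connected manifold to $\Sbb^n$. This is a covering, hence a homeomorphism. So $B_+$ and $B_-$ are disjoint, and $D$ identifies $\Omega$ with the complement of their interiors. A M\"obius transformation takes this region to a shell bounded by concentric spheres.
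\end{proof}

\subsection{The Critical \texorpdfstring{$n$}{n}-Catenoid}

The facts in this subsection are known; see \cite{SSTZ} and \cite[Section 6]{Nou}. We include proofs to fix the notation.

Let $y(\tau)$ be the maximal solution of $y''=my^{2m-1}$ with $y(0)=1$ and $y'(0)=0$. It is even and convex, it satisfies
\[
1+(y')^2=y^{2m},
\]
and $y$ and $|y'|$ tend to infinity at the ends of its interval of definition. Since $(y')^2=y^{2m}-1\ge m(y^2-1)$, we have
\begin{equation}\label{eq:cosh}
y(\tau)\ge\cosh(\sqrt m\,\tau).
\end{equation}
For $\tau\ge0$, the function $\tau y'-y$ has derivative $\tau y''$, so it increases strictly from $-1$ to $+\infty$. Let $\tau_*$ be its unique positive zero. Define $c\in(0,1)$, $\theta_*\in(0,\pi/2)$ and $A\in(0,1)$ by
\[
\big(c\tau_*,\,cy(\tau_*)\big)=(\sin\theta_*,\cos\theta_*),\qquad A=\cos^m\theta_*.
\]
Then $y'(\tau_*)=\cot\theta_*$, so $y(\tau_*)^m=1/\sin\theta_*$ and
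\begin{equation}\label{eq:flux}
c^m=\cos^m\theta_*\,\sin\theta_*.
\end{equation}

For $x\in\R$, consider the curve
\[
z_x(\tau)=(x+c\tau,\;cy(\tau)).
\]
The critical $n$-catenoid $\Cat_n$ is generated by $z_0([-\tau_*,\tau_*])$, an arc in $\D$ which is radial at both ends. Along $z_x=(b,a)$ we have $|z_x'|=cy^m$, and the equation for $y$ gives
\begin{equation}\label{eq:ode}
a^m\frac{db}{ds}=c^m,\qquad \frac{d}{ds}\Big(a^m\frac{da}{ds}\Big)=ma^{m-1},\qquad \frac{d^2}{d\tau^2}|z_x|^2=2nc^2y^{2m}>0.
\end{equation}
The first two identities imply $\frac{d}{ds}\big(a^m\langle z_x,\frac{dz_x}{ds}\rangle\big)=na^m$. Hence every arc $\gamma$ of $z_x$ satisfies
\begin{equation}\label{eq:div}
nW(\gamma)=\sum_{\text{endpoints}}a^m\langle z,\eta\rangle,
\end{equation}
where $\eta$ is the outward unit tangent. In particular,
\begin{equation}\label{eq:volume}
\vol(\Cat_n)=\frac{2\omega A}{n},\qquad \Ha(\partial\Cat_n)=2\omega A.
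\end{equation}

\begin{lemma}\label{lem:sigma_cat}
With the induced metric and weight $1$, we have $\sigma_1(\Cat_n)=1$ and $\bar\sigma_1(\Cat_n)=n\vol(\Cat_n)^{2/n}$.
\end{lemma}

\begin{proof}
The metric is $ds^2+a^2g_{\Sbb^{n-1}}$. By \eqref{eq:ode}, $b$ is harmonic. Since the profile is radial at its ends, $\partial_\nu b=b$ and $\partial_\nu a=a$. Thus $\sigma_1\le1$.

Let $u$ be a smooth function with mean zero on the boundary. Write $u=u_0(s)+u_1$, where $u_1$ has mean zero on each sphere. This splitting is orthogonal for both the Dirichlet energy and the boundary $L^2$ norm. The function $u_0$ has the same boundary values as a multiple of $b$, so Dirichlet's principle gives $\int|du_0|^2\ge\int_{\partial\Cat_n}u_0^2$. Next write $u_1=aw$. The Poincar\'e inequality on $\Sbb^{n-1}$ and \eqref{eq:ode} give
\begin{align*}
\int_{\Cat_n}|du_1|^2&\ge\iint\big((\partial_su_1)^2+ma^{-2}u_1^2\big)a^m\,ds\,d\xi\\
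&=\iint\Big(a^{m+2}(\partial_sw)^2+\partial_s\big(a^{m+1}(\partial_sa)w^2\big)\Big)ds\,d\xi\ \ge\ \int_{\partial\Cat_n}u_1^2 .
\end{align*}
Hence $\sigma_1=1$. The value of $\bar\sigma_1$ follows from \eqref{eq:volume}.
\end{proof}

\subsection{Estimates on the Boundary Angle}

We need one quantitative fact about $\theta_*$, valid in all dimensions. Set
\[
P(\theta)=\cos^m\theta\,\sin\theta,
\]
so that $P(\theta_*)=c^m$ by \eqref{eq:flux}.

\begin{lemma}[Boundary Angle]\label{lem:angle}
We have $A>4/5$. If $\theta^\sharp\in(\theta_*,\pi/2)$ is defined by $\cos^m\theta^\sharp=2A-1$, then
\[
P<c^m\ \text{ on }[0,\theta_*),\qquad P\ge c^m\ \text{ on }[\theta_*,\theta^\sharp].
\]
\end{lemma}

\begin{proof}
The minimum of $\cosh t-\frac32t$ is $\frac{\sqrt{13}}2-\frac32\log\frac{3+\sqrt{13}}2$. It is positive, because $\sqrt{13}>3.6$ and $\frac{3+\sqrt{13}}2<3.31<e^{1.2}$. By \eqref{eq:cosh}, it follows that $\tan\theta_*=\tau_*/y(\tau_*)\le 2/(3\sqrt m)$. Therefore
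\[
A=(1+\tan^2\theta_*)^{-m/2}\ge e^{-2/9}>\tfrac45,
\]
where the last step uses $\log\frac54=2\operatorname{artanh}\frac19>\frac29$.

Put $B=2A-1\in(0,A)$. By concavity, $(1-t^{1/m})/(1-t)$ is non-increasing for $t\in(0,1)$. Hence
\[
\frac{P(\theta^\sharp)^2}{P(\theta_*)^2}=\frac{B^2}{A^2}\cdot\frac{1-B^{2/m}}{1-A^{2/m}}\ge\frac{B^2}{A^2}\cdot\frac{1-B^2}{1-A^2}=\frac{4(2A-1)^2}{A(1+A)}.
\]
The right-hand side exceeds $1$, since $4(2A-1)^2-A(1+A)=(5A-4)(3A-1)>0$. Thus $P(\theta^\sharp)>P(\theta_*)=c^m$. Both inequalities for $P$ now follow from the concavity of $\log P$ on $(0,\pi/2)$.
\end{proof}

\section{A Sweepout by Catenoids and Cones}
\label{sec:sweepout}

In this section we construct a two-parameter family of curves in $\D$ with $W\le2A/n$. One parameter translates the catenoid along its axis. The other dilates it, with cones attached to its ends.

\subsection{Translates of the Catenoid}

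Let $\bar\tau>0$ solve $cy(\bar\tau)=1$, and put $\bar x=c\bar\tau$. By \eqref{eq:cosh}, $1=c^2y(\bar\tau)^2>c^2+\bar x^2$. So for $|x|\le\bar x$ the neck $z_x(0)=(x,c)$ lies in the open unit disk. Since $|z_x|^2$ is strictly convex and proper, $z_x$ meets the unit circle exactly twice, at parameters $\tau^-(x)<0<\tau^+(x)$. By reflection symmetry, there is a function $\theta(x)\in(-\pi/2,\pi/2)$ such that
\[
z_x(\tau^+(x))=(\sin\theta(x),\cos\theta(x)),\qquad z_x(\tau^-(x))=(-\sin\theta(-x),\cos\theta(-x)).
\]
We have $\theta(0)=\theta_*$ and $\theta(-\bar x)=0$. Moreover, $\theta(x)\ge0$ for all $|x|\le\bar x$. This is clear if $x\ge0$. If $x<0$, the point $z_x(|x|/c)=(0,cy(|x|/c))$ lies in $\D$, so $\tau^+(x)\ge|x|/c$.

\begin{proposition}[Boundary Area of the Translates]\label{prop:translates}
For $0<|x|\le\bar x$,
\[
\cos^m\theta(x)+\cos^m\theta(-x)<2A.
\]
\end{proposition}

\begin{proof}
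Let $\theta_c=\arccos c$. Then $\theta(x)\in[0,\theta_c)$. Also $\theta^\sharp<\theta_c$, because $\cos^m\theta^\sharp>P(\theta^\sharp)\ge c^m$. For $\theta\in[0,\theta_c)$, define $\phi=\phi(\theta)\in(0,\pi/2)$ and $\chi(\theta)$ by
\[
\sin\phi=\frac{c^m}{\cos^m\theta},\qquad \chi(\theta)=\sin\theta-\int_c^{\cos\theta}\frac{c^m\,da}{\sqrt{a^{2m}-c^{2m}}}.
\]
Integrating $y'=\sqrt{y^{2m}-1}$ shows that $\chi(\theta(x))=x$. Since
\[
\chi'(\theta)=\cos\theta+\sin\theta\tan\phi=\frac{\cos(\phi-\theta)}{\cos\phi}>0,
\]
the function $\theta(x)$ is strictly increasing.

Consider $G(\theta)=\cos^m\theta+mc^m\chi(\theta)$. It satisfies $G(\theta_*)=A$ and
\[
G'(\theta)=m\cos^m\theta\,\big(\tan\phi\cos(\phi-\theta)-\tan\theta\big).
\]
The difference $\theta-\phi$ has the sign of $P(\theta)-c^m$, which is given by Lemma \ref{lem:angle}. On $[\theta_*,\theta^\sharp]$ we have $\theta\ge\phi$, so $G'\le0$. On $[0,\theta_*)$ we have $\delta:=\phi-\theta\in(0,\pi/2)$, and
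\[
\tan\phi\cos\delta-\tan\theta=\frac{\sin\delta-\sin\phi\cos\theta\,(1-\cos\delta)}{\cos\phi\cos\theta}>0,
\]
because $\sin\delta>1-\cos\delta$. Consequently $G<A$ on $[0,\theta_*)$ and $G\le A$ on $[\theta_*,\theta^\sharp]$.

We may assume that $x>0$, so that $\theta(-x)<\theta_*<\theta(x)$. If $\theta(x)\le\theta^\sharp$, then
\[
\cos^m\theta(x)+\cos^m\theta(-x)=G(\theta(x))+G(\theta(-x))<2A.
\]
If $\theta(x)>\theta^\sharp$, the same sum is less than $(2A-1)+1=2A$.
\end{proof}

\subsection{The Two-Parameter Family}

\begin{definition}\label{def:family}
For $|x|\le\bar x$, let $\Gamma_x$ be the arc $z_x([\tau^-(x),\tau^+(x)])$, extended at each endpoint $z$ by the ray $\{\lambda z\mid\lambda\ge1\}$. We orient it by increasing $\tau$. Let $r_0(x)=\min|z_x|\in(0,1)$, and for $r\ge r_0(x)$ set
\[
\gamma_{x,r}=\frac1r\big(\Gamma_x\cap\{|z|\le r\}\big).
\]
\end{definition}

For $r>r_0(x)$, this is a piecewise smooth arc in $\D$ with both endpoints on the unit circle. For $r=r_0(x)$, it is a single point of the circle. The profile of $\Cat_n$ is $\gamma_{0,1}$. By strict convexity of $|z_x|^2$, the function $r_0$ is continuous, and so are the parameter values at which the pieces of $\gamma_{x,r}$ begin and end.

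\begin{proposition}[Sweepout]\label{prop:sweepout}
The curves $\gamma_{x,r}$ have the following properties.
\begin{itemize}
\item[(i)] $W(\gamma_{x,r})\le2A/n$, with strict inequality if $x\ne0$.
\item[(ii)] $\gamma_{\bar x,r}\subset\{b\ge0\}$ and $\gamma_{-\bar x,r}\subset\{b\le0\}$.
\item[(iii)] If $r\ge1$, then $\int_{\gamma_{x,r}}|da|/a\ge2\log r$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $w(r)=W(\Gamma_x\cap\{|z|\le r\})$, so that $W(\gamma_{x,r})=r^{-n}w(r)$. Put
\[
C(x)=\tfrac1n\big(\cos^m\theta(x)+\cos^m\theta(-x)\big).
\]
For $r_0(x)<r\le1$ we repeat the proof of the classical monotonicity formula. At the two endpoints write $\langle z,\eta\rangle=r\kappa_\pm$ with $\kappa_\pm\in(0,1]$, and let $a_\pm$ be their heights. Using \eqref{eq:div}, we get
\[
nw(r)=r\sum_\pm a_\pm^m\kappa_\pm\le r\sum_\pm\frac{a_\pm^m}{\kappa_\pm}=rw'(r),
\]
with a left derivative at $r=1$. Hence $r^{-n}w(r)\le w(1)\le C(x)$. For $r\ge1$, integration along the rays gives
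\[
w(r)=w(1)+(r^n-1)C(x)\le r^nC(x).
\]
Since $C(0)=2A/n$, part (i) follows from Proposition \ref{prop:translates}.

For $x=\bar x$, the arc $z_x([\tau^-,\tau^+])$ starts at $(0,1)$, and $b$ increases along it. So $\Gamma_{\bar x}\subset\{b\ge0\}$, and (ii) follows by symmetry. Finally, along each of the two radial segments of $\gamma_{x,r}$ the height $a$ changes by a factor $r$. This gives (iii).
\end{proof}

\section{Conformal Test Maps}
\label{sec:maps}

To a curve in $\D$ and a vector $v\in\R^n$ we now associate a conformal map from a product cylinder to $\B^{n+1}$. Throughout, we write
\[
q=|v|,\qquad Q=\sqrt{1+q^2}.
\]

\subsection{M\"obius Transformations in the Lorentz Model}

Consider the following half of the hyperbolic plane, with its metric $g_\Hyp=-dX_0^2+dX_1^2+dX_2^2$:
\[
\Hyp_+=\{X\in\R^3\mid X_0^2-X_1^2-X_2^2=1,\ X_0>0,\ X_2\ge0\}.
\]
For $(X,\xi)\in\Hyp_+\times\Sbb^{n-1}$, put
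\[
X_0^v=QX_0+v\cdot\xi,\qquad \xi^v=\xi+\Big(X_0+\frac{v\cdot\xi}{Q+1}\Big)v,\qquad F_v(X,\xi)=\frac{(X_1,\xi^v)}{X_0^v+X_2}\in\R\times\R^n.
\]
Note that $X_0^v\ge Q-q>0$. The map $(X_0,\xi)\mapsto(X_0^v,\xi^v)$ is a Lorentz boost. Indeed, if $v=qe$ with $|e|=1$, it fixes $e^\perp$, and
\begin{equation}\label{eq:boost}
X_0^v=QX_0+q\,\xi\cdot e,\qquad \xi^v\cdot e=qX_0+Q\,\xi\cdot e.
\end{equation}

\begin{lemma}\label{lem:moebius}
The map $F_v$ takes values in $\B^{n+1}$, and $|F_v|=1$ where $X_2=0$. With $p=QX_0+X_2$,
\begin{equation}\label{eq:pullback}
F_v^*g_{\mathrm{Eucl}}=(p+v\cdot\xi)^{-2}\big(g_\Hyp+g_{\Sbb^{n-1}}\big).
\end{equation}
Moreover, for every real number $p>q$,
\begin{equation}\label{eq:sphere_integral}
\int_{\Sbb^{n-1}}(p+v\cdot\xi)^{-n}\,d\xi=\omega\,p\,(p^2-q^2)^{-\frac{n+1}2}.
\end{equation}
\end{lemma}

\begin{proof}
Give $\R^{n+3}$ the Lorentz form in which the first coordinate is timelike. The vector $Z=(X_0^v,X_1,X_2,\xi^v)$ is a boost of $(X_0,X_1,X_2,\xi)$. Hence it is null, and $\langle dZ,dZ\rangle=g_\Hyp+g_{\Sbb^{n-1}}$. Nullity gives
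\[
|F_v|^2=\frac{X_0^v-X_2}{X_0^v+X_2},
\]
which proves the first assertion. It also gives $\langle d(\lambda Z),d(\lambda Z)\rangle=\lambda^2\langle dZ,dZ\rangle$ for any function $\lambda$. Take $\lambda=(X_0^v+X_2)^{-1}=(p+v\cdot\xi)^{-1}$. Then $\lambda X_0^v+\lambda X_2=1$, so the contributions of these two coordinates to $\langle d(\lambda Z),d(\lambda Z)\rangle$ cancel. The remaining coordinates of $\lambda Z$ are those of $F_v$, and \eqref{eq:pullback} follows.

At $X=(1,0,0)$, the map $\xi\mapsto\xi^v/X_0^v$ is a diffeomorphism of $\Sbb^{n-1}$, with inverse given by $-v$. Its conformal factor is $(Q+v\cdot\xi)^{-1}$, so $\int(Q+v\cdot\xi)^{-m}d\xi=\omega$. By homogeneity in $(p,v)$,
\[
\int_{\Sbb^{n-1}}(p+v\cdot\xi)^{-m}\,d\xi=\omega\,(p^2-q^2)^{-m/2}\qquad(p>q).
\]
Differentiating in $p$ gives \eqref{eq:sphere_integral}.
\end{proof}

\subsection{Deformation of the Profile and Volume Comparison}

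We do not apply $F_v$ to a fixed curve in $\Hyp_+$. Instead we move the curve with $v$, so that the sphere corresponding to $(b,a)\in\D$ still has radius $a$ after the transformation. For $(b,a)\in\D$, set
\[
\alpha=\sqrt{1+q^2a^2},\qquad\beta=\sqrt{1+q^2(1-b^2)}.
\]
Since $\beta^2-\alpha^2=q^2(1-a^2-b^2)$, we have
\begin{equation}\label{eq:alpha_beta}
1\le\alpha\le\beta\le Q,\qquad\text{and}\qquad\alpha<\beta\ \text{ if }q>0\text{ and }a^2+b^2<1.
\end{equation}
Define $\Psi_q(b,a)=(X_0,X_1,X_2)$ by
\begin{equation}\label{eq:Psi}
X_2=\frac{1-a^2-b^2}{a(\alpha+\beta)},\qquad X_1=\frac{b}{Qa},\qquad X_0=\frac1Q\Big(\frac\alpha a-X_2\Big).
\end{equation}
This is smooth in $(q,b,a)$. It satisfies $p=QX_0+X_2=\alpha/a$, and $X_2=0$ on the unit circle. For $v=0$, substitution gives
\begin{equation}\label{eq:v0}
F_0(\Psi_0(b,a),\xi)=(b,a\xi).
\end{equation}

\begin{lemma}\label{lem:Psi}
The map $\Psi_q$ sends $\D$ into $\Hyp_+$, and
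\[
\Psi_q^*g_\Hyp=\frac1{a^2}\Big(\frac{da^2}{\alpha^2}+\frac{db^2}{\beta^2}\Big).
\]
\end{lemma}

\begin{proof}
By continuity we may assume that $q>0$. The vectors
\[
N=q^{-1}(Q,0,-1),\qquad E_1=(0,1,0),\qquad E_2=q^{-1}(-1,0,Q)
\]
form a Lorentz orthonormal basis, with $N$ timelike and future-pointing. Define $\varrho>0$ and $\vartheta\in(-\pi/2,\pi/2)$ by
\[
\sinh\varrho=\frac1{qa},\quad\sin\vartheta=\frac{qb}Q,\qquad\text{so that}\qquad\cosh\varrho=\frac\alpha{qa},\quad\cos\vartheta=\frac\beta Q.
\]
The point $X=\cosh\varrho\,N+\sinh\varrho\,(\sin\vartheta\,E_1+\cos\vartheta\,E_2)$ lies on the hyperboloid. It satisfies
\[
X_1=\frac b{Qa},\qquad X_2=\frac{\beta-\alpha}{q^2a}\ge0,\qquad QX_0+X_2=\frac\alpha a.
\]
Comparing with \eqref{eq:Psi}, we find $X=\Psi_q(b,a)$. In these polar coordinates $g_\Hyp=d\varrho^2+\sinh^2\varrho\,d\vartheta^2$. It remains to note that $d\varrho=-da/(a\alpha)$ and $d\vartheta=q\,db/\beta$.
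\end{proof}

Let $\ell_q(\gamma)$ denote the length of a curve $\gamma\subset\D$ in the metric $\Psi_q^*g_\Hyp$.

\begin{proposition}[Volume Comparison]\label{prop:comparison}
Let $v\in\R^n$ and $\gamma=\gamma_{x,r}$, and suppose that $\ell_q(\gamma)=2L>0$. Parametrize $\gamma$ on $[-L,L]$ with unit speed for $\Psi_q^*g_\Hyp$, and set
\[
\Phi\colon\Omega_L\to\B^{n+1},\qquad\Phi(t,\xi)=F_v\big(\Psi_q(\gamma(t)),\xi\big).
\]
Then $\Phi$ is Lipschitz and $|\Phi|=1$ on $\partial\Omega_L$. Almost everywhere, $\Phi^*g_{\mathrm{Eucl}}=f^2g_0$ for a continuous function $f>0$, and
\begin{equation}\label{eq:comparison}
\int_{\Omega_L}f^n\,dv_{g_0}\le\omega W(\gamma)\le\vol(\Cat_n).
\end{equation}
If both inequalities are equalities, then $v=0$ and $x=0$.
\end{proposition}

\begin{proof}
The first assertions follow from Lemma \ref{lem:moebius}, with $f=(\alpha/a+v\cdot\xi)^{-1}$. For $p=\alpha/a$ we have $p^2-q^2=a^{-2}$, so \eqref{eq:sphere_integral} gives $\int_{\Sbb^{n-1}}f^n\,d\xi=\omega\alpha a^n$. By Lemma \ref{lem:Psi},
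\[
\int_{\Omega_L}f^n\,dv_{g_0}=\omega\int_{-L}^L\alpha a^n\,dt=\omega\int_\gamma a^m\sqrt{da^2+\frac{\alpha^2}{\beta^2}\,db^2}.
\]
By \eqref{eq:alpha_beta}, this is at most $\omega W(\gamma)$. The inequality is strict if $q>0$, because $\gamma$ contains an arc in the open unit disk along which $db\ne0$. The second inequality in \eqref{eq:comparison}, and its strictness for $x\ne0$, follow from Proposition \ref{prop:sweepout}(i) and \eqref{eq:volume}.
\end{proof}

\section{Maximality and Characterization of the Maximizer}
\label{sec:proof}

The maps of Proposition \ref{prop:comparison} depend on $n+2$ parameters $(v,x,r)$. We use them to solve $n+2$ equations: $n+1$ for the center of mass, and one for the conformal modulus.

\subsection{Balancing the Test Maps}

\begin{proposition}[Balancing]\label{prop:balancing}
Let $L>0$, and let $\mu$ be a measure on $\partial\Omega_L$ with a smooth positive density. There exist $v$, $x$ and $r$ such that $\ell_q(\gamma_{x,r})=2L$ and the map $\Phi$ of Proposition \ref{prop:comparison} satisfies $\int_{\partial\Omega_L}\Phi\,d\mu=0$.
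\end{proposition}

\begin{proof}
Normalize $\mu$ to have mass $1$, and let $\mu_\pm$ be its restrictions to $\{\pm L\}\times\Sbb^{n-1}$. Write $r=r_0(x)+h$ with $h\ge0$. Let $z^-$ and $z^+$ be the initial and final points of $\gamma_{x,r}$. For all $(v,x,h)$, define
\[
(J_0,J')=\sum_\pm\int_{\Sbb^{n-1}}F_v\big(\Psi_q(z^\pm),\xi\big)\,d\mu_\pm(\xi)\in\R\times\R^n,\qquad J''=\ell_q(\gamma_{x,r})-2L.
\]
These functions are continuous, by the remarks following Definition \ref{def:family}. When $J''=0$, the vector $(J_0,J')$ equals $\int\Phi\,d\mu$. So we need a zero of the vector field $J=(J',J_0,J'')$ on
\[
\mathcal P=\{|v|\le R\}\times[-\bar x,\bar x]\times[0,H],
\]
for suitable $R$ and $H$. We check that $J$ points weakly outward on each face.

\smallskip
\textbf{The face $|v|=R$.} Write $v=qe$ and $T=q/Q$. At $X=\Psi_q(z^\pm)$ we have $X_2=0$ and $X_0\ge1$. By \eqref{eq:boost},
\[
F_v(X,\xi)\cdot(0,e)=\frac{\zeta+T}{1+T\zeta},\qquad\text{where }\zeta=\frac{\xi\cdot e}{X_0}\in[-1,1].
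\]
This expression is increasing in $\zeta$ and is at least $-1$. Choose $\varepsilon\in(0,1)$ such that every cap $\{\xi\cdot e<-1+\varepsilon\}$ has mass at most $1/4$ for $\mu_++\mu_-$. Outside the cap we have $\zeta\ge-1+\varepsilon$. So the expression is at least $1/2$ there, once $T$ is close enough to $1$ in terms of $\varepsilon$. We can therefore fix $R$ such that $J'\cdot e\ge\frac38-\frac14>0$ whenever $|v|=R$, for all $x$ and $h$.

\smallskip
\textbf{The faces $x=\pm\bar x$.} The first coordinate of $F_v(\Psi_q(b,a),\xi)$ has the sign of $b$. By Proposition \ref{prop:sweepout}(ii), $\pm J_0\ge0$ when $x=\pm\bar x$.

\smallskip
\textbf{The faces $h=0$ and $h=H$.} For $h=0$ the curve is a point, so $J''=-2L<0$. For $h=H\ge1$ we have $r\ge H$. Lemma \ref{lem:Psi}, \eqref{eq:alpha_beta} and Proposition \ref{prop:sweepout}(iii) then give
\[
\ell_q(\gamma_{x,r})\ge\frac{2\log H}{\sqrt{1+R^2}}.
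\]
Fix $H$ so large that this exceeds $2L$. Then $J''>0$ when $h=H$.

\smallskip
Let $\Pi$ be the nearest-point projection onto the compact convex set $\mathcal P$. By Brouwer's theorem, the map $\mathbf p\mapsto\Pi(\mathbf p-J(\mathbf p))$ has a fixed point in $\mathcal P$. At this point, in each of the three factors, the corresponding component of $J$ either vanishes or is a positive multiple of the inward normal at a boundary point. The second possibility has been excluded, so $J=0$.
\end{proof}

\subsection{The Sharp Bound and the Equality Case}

The next theorem implies Theorem \ref{thm:main}, by Proposition \ref{prop:uniformization}. For $n=2$ it applies to every metric on the annulus, by uniformization.

\begin{theorem}[Completion of the Proof of Theorem \ref{thm:main}]\label{thm:completion}
Let $n\ge2$ and $L>0$. Let $g$ be any metric on $\Omega_L$ conformal to $g_0$, and let $\rho$ be any weight. Then $\bar\sigma_1(\Omega_L,g,\rho)\le\bar\sigma_1(\Cat_n)$.

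For $n\ge3$, equality holds if and only if $\rho$ is constant and $(\Omega_L,g)$ is isometric to $\Cat_n$ up to scaling. For $n=2$, equality holds if and only if some conformal diffeomorphism onto $\Cat_2$ carries $\rho\,d\Ha_g$ to a constant multiple of arclength.
\end{theorem}

\begin{proof}
Apply Proposition \ref{prop:balancing} to $d\mu=\rho\,d\Ha_g$. The coordinates of the resulting map $\Phi$ lie in $H^1$ and have mean zero for $\mu$. Their squares sum to $1$ on the boundary. Adding their Rayleigh inequalities and applying H\"older's inequality, as in \cite[Section 6]{FS11}, we obtain
\begin{equation}\label{eq:chain}
\sigma_1\,\mu(\partial\Omega_L)\le\int_{\Omega_L}|d\Phi|_g^2\,dv_g\le\vol(\Omega_L,g)^{\frac{n-2}n}\Big(\int_{\Omega_L}|d\Phi|_g^n\,dv_g\Big)^{\frac2n}.
\end{equation}
The last integral is conformally invariant. By Proposition \ref{prop:comparison},
\begin{equation}\label{eq:energy}
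\int_{\Omega_L}|d\Phi|_g^n\,dv_g=n^{\frac n2}\int_{\Omega_L}f^n\,dv_{g_0}\le n^{\frac n2}\vol(\Cat_n).
\end{equation}
Hence $\bar\sigma_1(\Omega_L,g,\rho)\le n\vol(\Cat_n)^{2/n}$, which equals $\bar\sigma_1(\Cat_n)$ by Lemma \ref{lem:sigma_cat}.

Suppose that equality holds. Equality in \eqref{eq:energy} gives $v=0$ and $x=0$. By \eqref{eq:v0}, $\Phi(t,\xi)=(b(t),a(t)\xi)$, where $(b,a)$ parametrizes $\gamma_{0,r}$. Equality in the first step of \eqref{eq:chain} shows that the coordinates of $\Phi$ are eigenfunctions for $\sigma_1$. Thus $\Phi$ is smooth, and
\[
\Delta_g\Phi=0\ \text{ in }\Omega_L,\qquad\partial_\nu\Phi=\sigma_1\rho\,\Phi\ \text{ on }\partial\Omega_L.
\]
Write $\Phi^*g_{\mathrm{Eucl}}=\lambda^2g$ with $\lambda>0$. If $n\ge3$, equality in H\"older's inequality forces $\lambda$ to be constant. If $n=2$, harmonicity is conformally invariant. In both cases $b$ is harmonic for the induced metric, which means that $a^m\,db/ds$ is constant along $\gamma_{0,r}$.

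This fails on a radial segment of $\gamma_{0,r}$, where $|db/ds|=\sin\theta_*$ and $a$ is not constant. Hence $r\le1$, and $\gamma_{0,r}=r^{-1}z_0([-\tau,\tau])$ for some $\tau>0$. The boundary condition says that this arc is radial at its ends, that is, $\tau y'(\tau)=y(\tau)$. So $\tau=\tau_*$ and $r=1$, and $\Phi$ is a conformal diffeomorphism onto $\Cat_n$.

Finally, $\sigma_1\rho=|\partial_\nu\Phi|=\lambda$ on the boundary. For $n\ge3$ this shows that $\rho$ is constant. For $n=2$ it shows that $\sigma_1\rho\,d\Ha_g$ is the pullback of arclength on $\partial\Cat_2$. The converse statements follow from the scale invariance of $\bar\sigma_1$, and from its conformal invariance when $n=2$.
\end{proof}

\section{Arbitrarily Large Normalized Eigenvalues}
\label{sec:unbounded}

In this section $n\ge3$, and $c_n$ denotes positive constants depending only on $n$. We first reduce Theorem \ref{thm:unbounded} to an inequality on a single boundary chart. We then verify that inequality on a box which winds many times around an axis of codimension two.

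\subsection{Localization}

Shrinking a metric conformally outside a given region is a standard way of localizing eigenvalue problems; compare \cite{CD}. We need the following version.

\begin{lemma}[Localization]\label{lem:localization}
Let $(M,g)$ be a compact connected $n$-manifold with boundary, and let $K\subset M$ be a compact set of positive volume. Let $\mu\ne0$ be a measure on $\partial M$ with a smooth non-negative density. Suppose that, for some $\lambda>0$ and all $u\in C^\infty(M)$,
\[
\int_K|du|_g^2\,dv_g\ge\lambda\min_{k\in\R}\int_{\partial M}(u-k)^2\,d\mu.
\]
Then there is a metric $\tilde g$ conformal to $g$ such that
\[
\bar\sigma_1(M,\tilde g,1)\ge\tfrac16\,\lambda\,\mu(\partial M)\vol(K,g)^{\frac{2-n}n}.
\]
\end{lemma}

\begin{proof}
Choose $g_1$ conformal to $g$, equal to $g$ on $K$, with $\vol(M,g_1)\le2\vol(K,g)$. Let $E(u)$ be the Dirichlet energy of $u$ on $(M,g_1)$, and let $u_\mu$ be its mean for $\mu$. By the trace and Poincar\'e inequalities, there is a constant $C>0$ such that $\int_{\partial M}(u-u_\mu)^2d\Ha_{g_1}\le CE(u)$ for all $u$. The measure $\mu_1=\mu+(C\lambda)^{-1}\Ha_{g_1}$ has a smooth positive density, and
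\[
\int_{\partial M}(u-u_\mu)^2\,d\mu_1\le\frac2\lambda E(u).
\]

Fix $\kappa>0$ with $\kappa\mu_1\ge\Ha_{g_1}$. Choose a smooth function $\psi\ge1$ on $M$ such that $\psi^{n-1}\Ha_{g_1}=\kappa\mu_1$ on $\partial M$. We take $\psi\le\max_{\partial M}\psi$ everywhere and $\psi=1$ outside a thin collar, so that $\tilde g=\psi^2g_1$ has volume at most $3\vol(K,g)$.

The Dirichlet energy for $\tilde g$ is at least $E$, and $\Ha_{\tilde g}=\kappa\mu_1$. Therefore $\sigma_1(M,\tilde g,1)\ge\lambda/(2\kappa)$ and $\Ha_{\tilde g}(\partial M)\ge\kappa\mu(\partial M)$. The lemma follows, since $3^{(2-n)/n}\ge1/3$.
\end{proof}

\begin{remark}[Symmetry Breaking]\label{rem:breaking}
For $O(n)$-invariant metrics and weights in the conformal class of $\Omega_L$, testing with the coordinates of $\xi$ gives $\bar\sigma_1\le(n-1)(2L\omega)^{2/n}$; see \cite[Lemma 5.2]{Nou}. On the other hand, for small $L$ we can apply Lemma \ref{lem:localization} to a coordinate cube of side $L$ with one face on $\partial\Omega_L$. By scaling, the hypothesis holds with $\lambda$ and $\mu(\partial\Omega_L)$ comparable to $L^{-1}$ and $L^{n-1}$. This gives a metric in the same class with $\bar\sigma_1\ge c_n$. So invariant metrics are not maximal in their conformal class when $L$ is small.
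\end{remark}

\subsection{A Conformally Flat Model}

For $\Lambda\ge1$, consider the metric
\[
g_\Lambda=x_2^{-2/n}\Big(dx_1^2+dx_2^2+\Lambda^2x_2^2\,dx_3^2+\sum_{i\ge4}dx_i^2\Big)\qquad\text{on }\{x\in\R^n\mid x_2>0\}.
\]
The metric in parentheses is flat, with $(x_2,\Lambda x_3)$ as polar coordinates in a plane. The volume form of $g_\Lambda$ is $\Lambda\,dx$. Since $n\ge3$, we can choose $\delta\in(0,1/4)$ with
\begin{equation}\label{eq:delta}
\delta\,(2\delta)^{\frac2n-2}\ge\Lambda^2.
\end{equation}
Set
\[
K=[0,1]^n\cap\{x_2\ge\delta\},\qquad K'=[0,1]^n\cap\{x_2\ge\tfrac12\},\qquad F=K'\cap\{x_1=0\},
\]
and let $dx'$ be Lebesgue measure on $F$.

\begin{lemma}\label{lem:model}
We have $\vol(K,g_\Lambda)\le\Lambda$. For every $u\in C^\infty(K)$,
\[
\int_K|du|^2_{g_\Lambda}\,dv_{g_\Lambda}\ge c_n\Lambda\min_{k\in\R}\int_F(u-k)^2\,dx'.
\]
\end{lemma}

\begin{proof}
The volume bound is clear. The energy equals $\Lambda\mathcal E$, where
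\[
\mathcal E=\int_Kx_2^{2/n}\Big(\sum_{i\ne3}(\partial_iu)^2+\Lambda^{-2}x_2^{-2}(\partial_3u)^2\Big)dx.
\]
Write $u=\bar u+w$, where $\bar u$ is the average of $u$ in $x_3$. For $i\ne3$, averaging commutes with $\partial_i$. So on each slice $\{x_2=\text{const}\}$, the $L^2$ norms of $\partial_i\bar u$ and $\partial_iw$ are at most that of $\partial_iu$. In particular,
\begin{equation}\label{eq:Kprime}
\int_{K'}|\nabla\bar u|^2\,dx\le2\mathcal E,\qquad\int_{K'}(\partial_1w)^2\,dx\le2\mathcal E.
\end{equation}
The trace and Poincar\'e inequalities on the fixed box $K'$ give $c_n\min_k\int_F(\bar u-k)^2dx'\le\mathcal E$.

It remains to bound $w$ on $F$. Let $N(t)$ be the $L^2$ norm of $w$ on the slice $K\cap\{x_2=t\}$. By \eqref{eq:delta}, the coefficient of $(\partial_3u)^2$ in $\mathcal E$ is at least $1/\delta$ where $x_2\le2\delta$. The Poincar\'e inequality in $x_3$ then gives $\delta^{-1}\int_\delta^{2\delta}N(t)^2dt\le\mathcal E$. Hence $N(t_0)\le\sqrt{\mathcal E}$ for some $t_0\in[\delta,2\delta]$. For $t\ge t_0$, integration in $x_2$ and the Cauchy--Schwarz inequality yield
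\[
N(t)\le N(t_0)+\Big(\int_0^1x_2^{-2/n}\,dx_2\Big)^{1/2}\sqrt{\mathcal E}\le(1+\sqrt3)\sqrt{\mathcal E},
\]
because the integral equals $n/(n-2)\le3$. Thus $\int_{K'}w^2dx\le4\mathcal E$. Together with \eqref{eq:Kprime}, this gives
\[
\int_Fw^2\,dx'\le2\int_{K'}\big(w^2+(\partial_1w)^2\big)dx\le12\,\mathcal E.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:unbounded}}

Suppose that a compact connected manifold $(M,g)$ contains an isometric copy of $(K,g_\Lambda)$, with $F\subset\partial M$. Fix a smooth function $\chi\not\equiv0$, independent of $\Lambda$, with $0\le\chi\le1$ and with support in the interior of $F$. Apply Lemma \ref{lem:localization} to $d\mu=\chi\,dx'$, using Lemma \ref{lem:model}. We obtain a metric $\tilde g$ conformal to $g$ with
\[
\bar\sigma_1(M,\tilde g,1)\ge c_n\Lambda\cdot\Lambda^{\frac{2-n}n}=c_n\Lambda^{\frac2n}.
\]
Umbilicity and local conformal flatness are conformally invariant. So it suffices to construct, for each $\Lambda$, such a pair $(M,g)$ in the required class, and then to let $\Lambda\to\infty$.

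\smallskip
\textbf{Part (i).} Choose a collar $[0,3)\times\partial M$ with normal coordinate $x_1$, and a chart $(x_2,\dots,x_n)$ on $\partial M$ with image $\R^{n-1}$. Let $g_\partial$ be a metric on $\partial M$ which equals $dx_2^2+\Lambda^2x_2^2dx_3^2+\sum_{i\ge4}dx_i^2$ on $[\delta,1]\times[0,1]^{n-2}$. Take a metric on $M$ equal to $dx_1^2+g_\partial$ on $[0,2]\times\partial M$. Its boundary is totally geodesic. Multiplying it by a smooth positive function equal to $x_2^{-2/n}$ on $K$ gives the required metric $g$, with umbilic boundary.

\smallskip
\textbf{Part (ii).} Round off the edges of the box $[0,3]\times[\delta/2,2]\times[-1,2]^{n-2}$. This gives a smooth convex body in $\{x_1\ge0,\ x_2>0\}$ which contains $K$ and has $F$ in its boundary. Remove a small open round ball whose closure lies in the interior and is disjoint from $K$. The resulting manifold is diffeomorphic to $\Omega$, by radial coordinates centered at the ball. The restriction of $g_\Lambda$ to it is locally conformally flat. \qed

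\end{document}
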